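\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normL}[1]{\|#1\|_{L_2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Sharp oracle inequalities for regularized procedures with Lipschitz loss functions: a proof without peeling}
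\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimation bounds and sharp oracle inequalities of Alquier, Cottet and Lecu\'e for
\[
\hat f\in\argmin_{f\in F}\Big(\frac1N\sum_{i=1}^N\ell(f(X_i),Y_i)+\lambda\norm{f}\Big).
\]
It covers every norm, every Lipschitz loss, convex or not, and every Bernstein exponent, with the original regularization parameters and error bounds. There is no peeling and no union bound. In the subgaussian framework, the classical comparison with a Gaussian process is applied once, the scale of a function being treated as one more coordinate. In the bounded framework the proof is self-contained: one elementary inequality, proved by induction on $N$, replaces symmetrization, the contraction principle, Talagrand's concentration inequality and peeling.
\end{abstract}

\section{Introduction}\label{sec:intro}

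The hinge, logistic, Huber and quantile losses are Lipschitz, and so are several non-convex losses used for robustness, such as the ramp loss and Tukey's biweight. Alquier, Cottet and Lecu\'e \cite{ACL} analyzed regularized empirical risk minimization (RERM) for all Lipschitz losses at once, under a Bernstein condition. Their main result has a subgaussian and a bounded version, Theorems~2.1 and~2.2 of \cite{ACL}.\footnote{All numbers attached to \cite{ACL} refer to the arXiv version of February 2017.} From it they derive rates for the logistic LASSO and SLOPE, for matrix completion and for support vector machines.

The difficulty is that $\hat f$ may a priori lie at any distance from the oracle, both in the regularization norm and in $L_2$. In \cite{ACL} the class is therefore cut into a doubly indexed family of shells. A deviation bound is proved on each shell, and a double series of probabilities is summed. The bound on a shell comes from the majorizing measure theorem in the subgaussian case. In the bounded case it comes from Talagrand's concentration inequality \cite{Tal96}, symmetrization and the contraction principle \cite{LT}.

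The closest later work is by Chinot, Lecu\'e and Lerasle \cite{CLL1,CLL2}. They replace peeling by a homogeneity argument, which moves a distant function to the boundary of a neighborhood of the oracle. This step needs a convex loss, and their theorem on RERM \cite[Theorem~1]{CLL2} is stated for subgaussian classes with Bernstein exponent one. It does not contain the result of \cite{ACL}, where the loss is only Lipschitz. The aim of this note is to dispense with peeling in that generality and, in the bounded case, with the tools of empirical process theory as well.

\paragraph{Mathematical background and notations.}
Let $Z_i=(X_i,Y_i)$, $1\le i\le N$, be independent copies of a pair $(X,Y)\in\cX\times\R$ with law $P$, and let $P_N$ be their empirical measure. The spaces $L_2$ and $L_\infty$ refer to the law of $X$. The class $F$ is contained in a linear subspace $E$ of $L_2$, which carries a norm $\norm{\cdot}$ with unit ball $B$ and unit sphere $S$. The unit ball of $L_2$ is $B_{L_2}$. We write $\ell_f(x,y)=\ell(f(x),y)$.

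\begin{assumption}[Lipschitz loss function]\label{ass:lip}
The inequality $|\ell_f(x,y)-\ell_g(x,y)|\le|f(x)-g(x)|$ holds for all $f,g\in F$ and all $(x,y)$.
\end{assumption}

The oracle $f^*$ is a minimizer of the risk over $F$. The excess loss is $\cL_f=\ell_f-\ell_{f^*}$ and the excess risk is $\cE(f)=P\cL_f\ge0$. Only differences of losses will be integrated, so nothing is required of $Y$. The RERM is any
\[
\hat f\in\argmin_{f\in F}\big(P_N\ell_f+\lambda\norm{f}\big).
\]
We adopt the usual measurability convention that suprema of processes can be computed over countable subsets. Finally, $\norm{W}_{\psi_2}=\inf\{c>0:\E\exp(W^2/c^2)\le2\}$.

Section~\ref{sec:results} describes the strategy and states the two theorems. Section~\ref{sec:discussion} relates the ingredients to the literature, and Section~\ref{sec:proof} contains the whole proof. The appendix concerns a constant in an auxiliary statement of \cite{ACL} and is not used in the proof.

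\section{Theoretical Results}\label{sec:results}

\subsection{Proof of the main results: the strategy}

Let $\rho$ and $r$ be the error bounds to be proved in $\norm{\cdot}$ and in $L_2$. We measure the distance from $f$ to the oracle by a single number,
\begin{equation}\label{eq:nu}
\nu(f)=\max\Big(1,\ \frac{\norm{f-f^*}}{\rho},\ \frac{\normL{f-f^*}^2}{r^2}\Big),
\end{equation}
so that the goal is $\nu(\hat f)=1$. There are three steps.
\begin{enumerate}
\item If $(P-P_N)\cL_f\le\delta\nu(f)$ on $F$ for a suitable $\delta$, then $\nu(\hat f)=1$. Indeed, the sparsity equation prevents the second term in \eqref{eq:nu} from being the maximum, and the Bernstein condition does the same for the third.
\item In the subgaussian case, the increments of $(P-P_N)\cL_f/\nu(f)$ are controlled by those of the point $\big((f-f^*)/\nu(f),\,r/\sqrt{\nu(f)}\big)$. This point stays in $(\rho B\cap rB_{L_2})\times[0,r]$, so all the scales together cost one extra dimension.
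\item In the bounded case, we compare the empirical process with the linear Rademacher process after adding an arbitrary deterministic shift to both. Because the shift is arbitrary, it is enough to treat one observation. A shift proportional to $-\nu(f)$ then handles all the scales together.
\end{enumerate}

\subsection{The Bernstein condition}

\begin{assumption}[Bernstein condition]\label{ass:bern}
For some $\kappa\ge1$ and $A>0$, all $f\in F$ satisfy $\normL{f-f^*}^{2\kappa}\le A\,P\cL_f$.
\end{assumption}

\subsection{The complexity function and the sparsity equation}

Let $(G_h)$ be the canonical Gaussian process on $L_2$, and let $(\epsilon_i)$ be independent uniform signs, independent of the data. The Gaussian mean-width and the Rademacher complexity of $H\subset L_2$ are
\[
w(H)=\E\sup_{h\in H}G_h,\qquad
\Rad(H)=\E\sup_{h\in H}\Big|\frac1{\sqrt N}\sum_{i=1}^N\epsilon_ih(X_i)\Big|.
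\]
The mean-width is defined in the same way in any Hilbert space. The complexity function is
\[
r(\rho)=\Big[\frac{A\rho\comp(B)}{\sqrt N}\Big]^{1/(2\kappa)},
\]
where $\comp(B)\in(0,\infty)$ is a multiple of $w(B)$ or of $\Rad(B)$, specified in each theorem.

The subdifferential $\partial\norm{\cdot}(v)$ is the set of linear functionals $z$ on $E$ such that $\norm{v+h}-\norm{v}\ge z(h)$ for all $h\in E$. Let $\Gamma_{f^*}(\rho)$ be the union of these sets over $v\in f^*+(\rho/20)B$.

\begin{definition}[\cite{ACL,LM}]\label{def:sparsity}
A radius $\rho^*>0$ solves the \textbf{sparsity equation} if
\[
\sup_{z\in\Gamma_{f^*}(\rho^*)}z(h)\ge\frac{4\rho^*}5\qquad\text{for every }h\in\rho^*S\cap r(2\rho^*)B_{L_2}.
\]
\end{definition}

\subsection{Theorem in the subgaussian setting}

\begin{assumption}[Subgaussian class]\label{ass:subg}
For some $L\ge1$, all $f,g\in F$ satisfy $\norm{(f-g)(X)}_{\psi_2}\le L\normL{f-g}$.
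\end{assumption}

The formulations by Laplace transforms and by tails, which also appear in \cite{ACL}, change $L$ by an absolute factor. That factor is absorbed in the constant $C$ below.

\begin{theo}[Theorem~2.1 in \cite{ACL}]\label{thm:subg}
Grant Assumptions~\ref{ass:lip}, \ref{ass:bern} and~\ref{ass:subg}. For a large enough absolute constant $C$, put
\[
\comp(B)=CLw(B),\qquad\lambda=\frac58\,\frac{CLw(B)}{\sqrt N},
\]
and let $\rho^*$ solve the sparsity equation. Then the bounds
\begin{equation}\label{eq:bounds}
\norm{\hat f-f^*}\le\rho^*,\qquad\normL{\hat f-f^*}\le r(2\rho^*),\qquad
\cE(\hat f)\le\frac{r(2\rho^*)^{2\kappa}}A=\frac{2\rho^*\comp(B)}{\sqrt N}
\end{equation}
hold with probability at least
\[
1-2\exp\Big(-c\,N^{1/(2\kappa)}\big(\rho^*w(B)\big)^{(2\kappa-1)/\kappa}\Big),
\]
where $c>0$ depends only on $A$, $\kappa$, $L$ and $C$.
\end{theo}

\subsection{Theorem in the bounded setting}

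\begin{assumption}[Bounded class]\label{ass:bdd}
For some $b>0$, all $f\in F$ satisfy $\norm{f}_{L_\infty}\le b$.
\end{assumption}

\begin{theo}[Theorem~2.2 in \cite{ACL}]\label{thm:bdd}
Grant Assumptions~\ref{ass:lip}, \ref{ass:bern} and~\ref{ass:bdd}. Put
\[
\comp(B)=\frac{1920}7\Rad(B),\qquad\lambda=\frac{720}7\,\frac{\Rad(B)}{\sqrt N},
\]
and let $\rho^*$ solve the sparsity equation. Then \eqref{eq:bounds} holds with probability at least
\[
1-2\exp\Big(-c\,N^{1/(2\kappa)}\big(\rho^*\Rad(B)\big)^{(2\kappa-1)/\kappa}\Big),
\]
where $c>0$ depends only on $A$, $\kappa$ and $b$.
\end{theo}

\section{Discussion}\label{sec:discussion}

No result of \cite{ACL} is used below, and neither $F$ nor $\ell$ has to be convex. Theorem~\ref{thm:bdd} is proved from the inequalities of Markov, Jensen and Cauchy--Schwarz. Theorem~\ref{thm:subg} uses two textbook facts, which are also the inputs of \cite{ACL}: Hoeffding's inequality in $\psi_2$ form, and the comparison of a subgaussian process on one bounded set with a Gaussian process. The second fact is what brings in the mean-width. We do not need its recent strengthenings \cite{KC,vH}.

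The sparsity equation and the subgradient computation in Proposition~\ref{prop:det} are due to Lecu\'e and Mendelson \cite{LM}, and that proposition is a shortened form of the deterministic step of \cite{ACL}. Dividing an empirical process by a weight is a classical idea; see for instance \cite{BBM,MN}, where the weighted process is bounded by peeling or by passing to a star-shaped hull. For a linear Gaussian process, a maximum of two norms is used as a weight in \cite{BLT}. What we add in the subgaussian case is the extra coordinate, which allows the weighted nonlinear process to be bounded directly.

Lemma~\ref{lem:tau} has the form of Maurey's property $(\tau)$, and its induction step is Maurey's tensorization argument \cite{Maurey}. Samson \cite{Samson} used inequalities of this type to obtain deviation bounds for suprema of empirical processes. Treating one coordinate at a time, with the others absorbed in a shift, is also how the contraction principle is proved \cite{LT}. Exponential moments of suprema with a negative quadratic term appear in \cite{Vitale} for Gaussian processes, in \cite{GM} through Talagrand's inequality, and in \cite{KRV} through an exponential Efron--Stein inequality. We have not found in the literature the direct comparison of Lemma~\ref{lem:tau}, with the loss process in one factor and the linear Rademacher process in the other.

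\section{Proof of Theorem~\ref{thm:subg} and Theorem~\ref{thm:bdd}}\label{sec:proof}

\subsection{A more general statement}

The argument gives a localized result at no extra cost. From now on $\rho$, $r$ and $\theta$ are three positive numbers, and
\[
K=\rho B\cap rB_{L_2},\qquad\delta=\theta r^{2\kappa}.
\]

\begin{theo}\label{thm:general}
Grant Assumptions~\ref{ass:lip} and~\ref{ass:bern}. Suppose that
\begin{equation}\label{eq:sparse}
\sup_{z\in\Gamma_{f^*}(\rho)}z(h)\ge\frac{4\rho}5\qquad\text{for every }h\in\rho S\cap rB_{L_2},
\end{equation}
and that
\begin{equation}\label{eq:lambda}
\frac{10\,\delta}7<\lambda\rho\le\frac{r^{2\kappa}}{2A}.
\end{equation}
Then $\norm{\hat f-f^*}\le\rho$, $\normL{\hat f-f^*}\le r$ and $\cE(\hat f)\le r^{2\kappa}/A$ with probability at least $1-2\exp(-c_*\theta^2Nr^{4\kappa-2})$ in each of the following cases.
\begin{enumerate}
\item[(i)] Assumption~\ref{ass:subg} holds, $C_0Lw(K)\le\delta\sqrt N$ and $1/c_*=(C_0L)^2$, where $C_0$ is an absolute constant.
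\item[(ii)] Assumption~\ref{ass:bdd} holds, $48\Rad(K)\le\delta\sqrt N$ and $1/c_*=1200\max(4,\theta b^{2\kappa-1})$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorems~\ref{thm:subg} and~\ref{thm:bdd}]
Take $\rho=\rho^*$, $r=r(2\rho^*)$ and $\theta=1/(8A)$. Then \eqref{eq:sparse} is the sparsity equation. The ratio $A\lambda\rho/r^{2\kappa}$ equals $5/16$ in Theorem~\ref{thm:subg} and $3/16$ in Theorem~\ref{thm:bdd}. Both values lie in $(5/28,1/2]$, which gives \eqref{eq:lambda}. Next, $K\subset\rho B$ and $\delta\sqrt N=\rho\comp(B)/4$. So case (i) applies when $C\ge4C_0$, and case (ii) applies because $1920/28\ge48$. Finally,
$Nr^{4\kappa-2}=N^{1/(2\kappa)}(2A\rho^*\comp(B))^{(2\kappa-1)/\kappa}$.
\end{proof}

\begin{rmk}[The localized statements of \cite{ACL}]\label{rmk:local}
The hypotheses of Theorems~8.1 and~8.2 in \cite{ACL} imply those of Theorem~\ref{thm:general}, with $\rho=\rho^*$, $r=r(2\rho^*)$, the same $\theta$ and $C\ge C_0$. Case (i) contains their Theorem~8.1, since two terms of their double series already exceed our failure probability. Case (ii) gives the conclusions of their Theorem~8.2 with a different constant in the exponent. The exponent printed there has a better numerical constant and an extra factor $2^{4\kappa-2}$. We do not recover it, and Appendix~\ref{app} shows that it cannot hold in general. This does not affect Theorem~\ref{thm:bdd}.
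\end{rmk}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $\nu$ be as in \eqref{eq:nu}. Every $f\in F$ satisfies
\begin{equation}\label{eq:scale}
\normL{f-f^*}\le r\sqrt{\nu(f)}\qquad\text{and}\qquad\frac{f-f^*}{\nu(f)}\in K.
\end{equation}
We work on the event
\[
\Omega=\big\{(P-P_N)\cL_f\le\delta\nu(f)\ \text{ for all }f\in F\big\}.
\]

\begin{proposition}\label{prop:det}
The three bounds of Theorem~\ref{thm:general} hold on $\Omega$.
\end{proposition}

\begin{proof}
Write $h=\hat f-f^*$ and $\nu=\nu(\hat f)$. On $\Omega$, the definition of $\hat f$ gives
\begin{equation}\label{eq:basic}
\cE(\hat f)+\lambda\big(\norm{\hat f}-\norm{f^*}\big)\le(P-P_N)\cL_{\hat f}\le\delta\nu.
\end{equation}
Since $\norm{h}\le\rho\nu$, this and \eqref{eq:lambda} imply
\begin{equation}\label{eq:risk}
\cE(\hat f)\le(\delta+\lambda\rho)\nu<\nu r^{2\kappa}/A.
\end{equation}

If $\nu=\normL{h}^2/r^2$, the Bernstein condition gives $\cE(\hat f)\ge\nu^\kappa r^{2\kappa}/A$, which contradicts \eqref{eq:risk}.

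If $\nu=\norm{h}/\rho$, then $h/\nu\in\rho S\cap rB_{L_2}$. For $v\in f^*+(\rho/20)B$ and $z\in\partial\norm{\cdot}(v)$,
\[
\norm{\hat f}-\norm{f^*}\ge\norm{v+h}-\norm{v}-\rho/10\ge\nu z(h/\nu)-\rho/10.
\]
By \eqref{eq:sparse}, $\lambda(\norm{\hat f}-\norm{f^*})\ge7\lambda\rho\nu/10>\delta\nu$, which contradicts \eqref{eq:basic}.

Hence $\nu=1$. This gives the two estimation bounds, and \eqref{eq:risk} gives the third.
\end{proof}

It remains to bound $\bP(\Omega^c)$. By monotone convergence we may replace $F$, in the definition of $\Omega$, by a finite subset containing $f^*$. So $F$ is finite in the rest of this section.

\paragraph{The subgaussian case.}
We use the following two classical facts, in which $c_1$ and $c_2$ are absolute constants.
\begin{enumerate}
\item[(a)] For any function $\phi$, $\norm{\sqrt N(P-P_N)\phi}_{\psi_2}\le c_1\norm{\phi(X,Y)}_{\psi_2}$; see \cite[Proposition~2.6.1 and Lemma~2.6.8]{Vershynin}.
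\item[(b)] Let $\Phi$ map a finite set $T$ into a Hilbert space with norm $|\cdot|$, and let $(W_t)_{t\in T}$ be a process with $\norm{W_t-W_s}_{\psi_2}\le\sigma|\Phi(t)-\Phi(s)|$ for all $s,t$. Then for $u>0$, with probability at least $1-2e^{-u^2}$,
\[
\max_{s,t\in T}|W_t-W_s|\le c_2\sigma\big(w(\Phi(T))+u\diam\Phi(T)\big).
\]
This is the tail form of Talagrand's comparison theorem \cite{Tal87}; see \cite[Theorem~4.1]{LMPV}.
\end{enumerate}

\begin{proposition}\label{prop:subg}
In case (i), $\bP(\Omega^c)\le2\exp(-c_*N\delta^2/r^2)$.
\end{proposition}

\begin{proof}
Put $s_f=\nu(f)^{-1/2}$, $a_f=s_f^2(f-f^*)$ and $\Phi(f)=(a_f,rs_f)\in L_2\oplus\R$. By \eqref{eq:scale}, $\Phi(F)\subset K\times[0,r]$. So $\Phi(F)$ has mean-width at most $w(K)+r$ and diameter at most $3r$.

Let $f,g\in F$ with $s_f\le s_g$. By \eqref{eq:scale} again,
\[
\gamma:=(s_g^2-s_f^2)\normL{g-f^*}\le2s_g(s_g-s_f)\,\frac r{s_g}=2r(s_g-s_f).
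\]
We have the two identities
\begin{align*}
s_f^2\cL_f-s_g^2\cL_g&=s_f^2(\ell_f-\ell_g)-(s_g^2-s_f^2)\cL_g,\\
s_f^2(f-g)&=a_f-a_g+(s_g^2-s_f^2)(g-f^*).
\end{align*}
With Assumptions~\ref{ass:lip} and~\ref{ass:subg}, they give in turn
\[
\norm{s_f^2\cL_f-s_g^2\cL_g}_{\psi_2}
\le L\big(s_f^2\normL{f-g}+\gamma\big)
\le L\big(\normL{a_f-a_g}+2\gamma\big)
\le5L|\Phi(f)-\Phi(g)|.
\]
By (a), fact (b) applies to $W_f=\sqrt N(P-P_N)\cL_f/\nu(f)$ with $\sigma=5c_1L$. Put $C_0=30c_1c_2$. Since $W_{f^*}=0$, with probability at least $1-2e^{-u^2}$,
\[
\max_{f\in F}W_f\le\frac{C_0L}6\big(w(K)+r+3ur\big).
\]
Take $u=\delta\sqrt N/(C_0Lr)$, so that $w(K)\le ur$ by hypothesis. We may assume $u\ge1/2$, since otherwise $2e^{-u^2}>1$. The right-hand side is then at most $C_0Lur=\delta\sqrt N$, and $\Omega$ holds.
\end{proof}

\paragraph{The bounded case.}
For a vector $x\in\R^T$ we write $\max(x)=\max_{t\in T}x_t$.

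\begin{lemma}\label{lem:tau}
Let $T$ be finite, and let $g_t,h_t$ $(t\in T)$ be measurable functions such that, $P$-almost surely, $|g_t|\le|h_t|\le1/200$ and $|g_t-g_s|\le|h_t-h_s|$ for all $s,t\in T$. Put
\[
Q_t=\sum_{i=1}^N\big(g_t(Z_i)-Pg_t-100Ph_t^2\big),\qquad R_t=8\sum_{i=1}^N\epsilon_ih_t(Z_i).
\]
Then, for every $m\in\R^T$,
\begin{equation}\label{eq:tau}
\E e^{\max(m+Q)}\cdot\E e^{-\max(m+R)}\le1.
\end{equation}
\end{lemma}

\begin{proof}
\emph{One observation.} Let $N=1$. Adding a constant to $m$ does not change the product, so assume $\max(m)=m_s=0$. Write
\[
\max(m+Q)=Q_s+U,\qquad\max(m+R)=R_s+V,\qquad U,V\ge0.
\]
Thus $U$ and $V$ are what each process gains by leaving the index $s$. We first show that $R$ gains more on average. Put $d_t=|h_t-h_s|(Z_1)$ and $M=\E\max(m+3d)\ge0$.

Since $100|h_t^2-h_s^2|\le|h_t-h_s|$, we have $Q_t-Q_s\le d_t+2\E d_t$. The convexity of the maximum gives
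\[
\E U\le\E\max\big(\tfrac13(m+3d)+\tfrac23\E(m+3d)\big)\le M.
\]
Given $Z_1$, the two values of $V$ for $\epsilon_1=\pm1$ are nonnegative, and the larger one is $\max(m+8d)$. Since $m\le0$,
\[
\E V\ge\tfrac12\E\max(m+8d)\ge\tfrac12\E\max\big(\tfrac83m+8d\big)=\tfrac43M.
\]

Now $|Q_t|,|R_t|\le0.1$ for all $t$, so $Q_s+U\le0.1$ and $R_s+V\le0.1$. By the mean value theorem,
\[
e^{Q_s+U}+e^{-R_s-V}\le e^{Q_s}+e^{-R_s}+\big(e^{0.1}U-e^{-0.1}V\big).
\]
The last term has nonpositive mean, because $e^{0.2}<4/3$. With $v=Ph_s^2$ we have $\E Q_s=-100v$ and $\E Q_s^2\le v+(100v)^2\le2v$, while $\E R_s=0$ and $\E R_s^2=64v$. As $e^x\le1+x+x^2$ on $[-1,1]$,
\[
\E e^{Q_s}+\E e^{-R_s}\le(1-98v)+(1+64v)\le2.
\]
The two factors in \eqref{eq:tau} therefore have sum at most $2$, hence product at most $1$.

\emph{Induction.} Let $\bH W=1/\E(1/W)$ be the harmonic mean of a positive variable $W$. Then \eqref{eq:tau} reads $\E e^{\max(m+Q)}\le\bH e^{\max(m+R)}$. By Cauchy--Schwarz, $\bH W=\min\{\E(a^2W):\E a=1\}$, so $\bH$ is concave.

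Let $Q,R$ correspond to $N$ observations and $Q',R'$ to one more. Only the laws of $Q+Q'$ and of $R+R'$ matter, so we may take these four vectors independent. With subscripts indicating the variable that is averaged,
\begin{align*}
\E_Q\E_{Q'}e^{\max(m+Q+Q')}
&\le\E_Q\bH_{R'}e^{\max(m+Q+R')}&&\text{(one observation, shift $m+Q$)}\\
&\le\bH_{R'}\E_Qe^{\max(m+Q+R')}&&\text{(concavity)}\\
&\le\bH_{R'}\bH_Re^{\max(m+R+R')}&&\text{($N$ observations, shift $m+R'$).}
\end{align*}
Since $\bH_{R'}\bH_R$ is the harmonic mean over both variables, this is \eqref{eq:tau} for $N+1$.
\end{proof}

\begin{proposition}\label{prop:bdd}
In case (ii), $\bP(\Omega^c)\le2\exp(-c_*N\delta^2/r^2)$.
\end{proposition}

\begin{proof}
Put $\eta=\delta/(400\max(r^2,b\delta))$ and $x=\eta N\delta/3$. As $2b\eta\le1/200$, Lemma~\ref{lem:tau} applies with
\[
T=F,\qquad g_f=-\eta\cL_f,\qquad h_f=\eta(f-f^*),\qquad m_f=-x\nu(f).
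\]
By Markov's inequality and $48\Rad(K)\le\delta\sqrt N$, the event $\sup_{h\in K}|\sum_i\epsilon_ih(X_i)|\le N\delta/24$ has probability at least $1/2$. On this event, \eqref{eq:scale} gives $R_f\le x\nu(f)$ for all $f$, that is, $\max(m+R)\le0$. So the second factor in \eqref{eq:tau} is at least $1/2$, and
\[
\E e^{\max(m+Q)}\le2.
\]
If $\Omega$ fails at some $f$, then by \eqref{eq:scale} and $100\eta r^2\le\delta/3$,
\[
m_f+Q_f=-x\nu(f)+\eta N(P-P_N)\cL_f-100N\eta^2\normL{f-f^*}^2>(-x+3x-x)\nu(f)\ge x.
\]
Markov's inequality now gives $\bP(\Omega^c)\le2e^{-x}$.

Finally, $x=N\delta^2/\big(1200r^2\max(1,b\delta/r^2)\big)$. We may assume $\delta<4b$, since otherwise $|\cL_f|\le2b$ shows that $\Omega$ holds almost surely. Then $b\delta/r^2$ is at most $4$ if $r>b$, and at most $\theta b^{2\kappa-1}$ if $r\le b$. Hence $x\ge c_*N\delta^2/r^2$.
\end{proof}

Since $\delta^2/r^2=\theta^2r^{4\kappa-2}$, Propositions~\ref{prop:det}, \ref{prop:subg} and~\ref{prop:bdd} prove Theorem~\ref{thm:general}.

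\appendix

\section{On the constant in the localized bounded statement}\label{app}

We justify the claim made in Remark~\ref{rmk:local}. The failure probability printed in \cite[Theorem~8.2]{ACL} is at most
\begin{equation}\label{eq:printed}
2\sum_{j\ge0}\sum_{i\ge1}\exp\Big(-\frac{\theta^2N\big(2^ir(2^{j+1}\rho^*)\big)^{4\kappa-2}}{\max(48,207\theta b^{2\kappa-1})}\Big).
\end{equation}
Let $E$ consist of the constant functions, with $\norm{u}=|u|$. Let $F=[0,1]$, let $Y$ be a uniform sign, and let $\ell(u,y)=1+u\,\mathrm{sign}(y)/2+u^{20}/40$. This loss is $1$-Lipschitz on $F$, and $f^*=0$, $b=1$, $\kappa=10$, $A=40$. Every radius solves the sparsity equation, because $f^*=0$. For large $N$, all the hypotheses of that theorem hold with
\[
\theta=7/1600,\qquad r(\rho)=\rho^{1/20}/2,\qquad\rho^*=1/2,\qquad\lambda=4^{-10}/50.
\]
Here $2^ir(2^{j+1}\rho^*)=2^{i-1+j/20}$ and $\theta^2/48>10^{-7}$, so \eqref{eq:printed} is $O(\exp(-10^{-7}N))$.

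On the other hand, let $\bar Y$ be the mean of the $Y_i$. The regularized empirical risk is convex in $u$, with derivative $\bar Y/2+4^{-10}+\lambda$ at $u=1/2$. Hence $\hat f>\rho^*$ whenever $\bar Y\le-4^{-9}$. By Cram\'er's theorem this event has probability at least $\exp(-4^{-18}N)$ for large $N$. As $4^{-18}<10^{-10}$, this eventually exceeds \eqref{eq:printed}.

\end{document}
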